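\documentclass[twocolumn,floatfix,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Translations, rotations and the limits of compaction for 2D anisotropic granular materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how densely an isotropic two-dimensional pile of rectangular grains of width $d$ can be packed when the grains undergo a mean displacement $R$ and a mean rotation $\Theta$. The results are proved without any model of the driving, and they concern three scales. (i) At the macroscopic scale, there are two regimes of compaction, separated by the exact threshold $\Theta_c=\pi/8$. Below it, the smallest void fraction is of order $(d/R)(1-\Theta/\Theta_c)^2$ at large $R$. Above it, the void fraction can be exponentially small in $R$. (ii) At the mesoscopic scale, any pile of packing fraction $\rho$ has orientational domains of size at least of order $d/(1-\rho)$. (iii) At the microscopic scale, translations alone can sort the grains into such domains, but only down to a void fraction of order $1/R$. The succession of a translational and a rotational stage, inferred by Lumay and Vandewalle from experiments at one aspect ratio, thus has a sharp geometric counterpart for every aspect ratio.
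\end{abstract}

\maketitle

\section{Introduction}

A granular pile settles when its container is tapped, and the resulting gain of volume matters wherever powders are stored or shipped. The settling is very slow. For round grains, the packing fraction $\rho$ after $n$ taps has been described by an inverse logarithm \cite{knight}, by a stretched exponential \cite{philippe}, and by an Avrami law of crystallization \cite{lv05}. Free volume arguments \cite{boutreux} relate the compaction rate to a grain mobility $\mu$ through
\begin{equation}
\partial\rho/\partial n\propto\mu .
\end{equation}

Elongated grains can also rotate, and their compaction involves orientational ordering \cite{villarruel,borzsonyi}. Lumay and Vandewalle \cite{lv} tapped a two-dimensional pile of rods of aspect ratio $3.1$ and found two stages in the compaction curve. From the measured translational and rotational mobilities $\mu_t$ and $\mu_r$, they attributed the first stage to translations and the second to rotations. Compaction models with discrete orientations have also been studied \cite{mehta,fusco}. To our knowledge, it has not been established how far translations can compact such a pile, nor how much rotation is needed to go further.

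Several mathematical works are close to these questions. Roth and Vaughan \cite{roth} showed that two nearby unit squares with different orientations waste an area proportional to the angle between them. Lemma~\ref{lem:local} below extends this fact to rectangles, uniformly in the aspect ratio. Tilted stacks between parallel lines go back to Erd\H{o}s and Graham \cite{erdos} and underlie the recent bounds on square packing \cite{bui,mcclenagan}. Packing by translation has been studied algorithmically, with no limit on the displacements \cite{kurpisz}. Our lower bound balances an interfacial cost against a transport distance, as in the theory of coarsening of Kohn and Otto \cite{kohn}; see Lemma 2 of Ref.~\cite{chambolle} for an inequality of the same form. The dyadic matching that we use follows Ajtai, Koml\'os and Tusn\'ady \cite{akt}.

In the present paper, we answer both questions by matching upper and lower bounds (Table~\ref{tab}). We first define the pile and its motion, and state the compaction law. We then study the organization of the grains, relate it to their mobilities, and construct piles that attain the bound.

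\begin{table*}
\caption{Smallest void fraction $1-\rho_*$ at large mean displacement $R$. The symbol $\asymp$ denotes equality up to constant factors, $\alpha$ is the aspect ratio, and $\xi$ is the correlation length of the initial pile.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
mean rotation & void fraction & comment\\
\hline
$\Theta=0$ & $\asymp d/R$ & constants depend on $\alpha$\\
$0<\Theta<\pi/8$ & $\asymp (d/R)(1-8\Theta/\pi)^2$ & constants independent of $\alpha$ for $\Theta$ away from $0$\\
$\Theta\ge\pi/8$ & $\le Ce^{-R/C\xi}$ & threshold independent of $\alpha$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{Theoretical set-up}

The grains are $N$ rectangles of length $\ell$ and width $d$, with $\alpha=\ell/d\ge1$. Let $L=\sqrt{N\ell d}$. A pile of packing fraction $\rho$ is an arrangement of the grains, without overlap, in the vessel $\Omega=[0,L]\times[0,L/\rho]$. Grain $i$ has center $(x_i,y_i)$ and orientation $\theta_i$, defined modulo $\pi$. In order to discount the uniform sinking of the pile, we use the reduced positions
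\begin{equation}
z_i=(x_i,\rho y_i)\in\Lambda=[0,L]^2 .
\end{equation}

Perpendicular grains can be packed without voids. Misorientation is therefore measured by $\|\theta\|$, the distance from $\theta$ to the nearest multiple of $\pi/2$. This quantity obeys the triangle inequality and is at most $\pi/4$. Its mean over a uniform angle is
\begin{equation}
\Theta_c=\pi/8 .
\end{equation}

The initial pile $(z_i^0,\theta_i^0)$ is random, and $\langle\cdot\rangle$ denotes the ensemble average. For a square $Q\subset\Lambda$ of side $t$, parallel to the walls, and an arc $I$ of orientations of length $\pi w$, let
\[
f(Q,I)=\frac{\ell d}{t^2}\,\#\{i: z_i^0\in Q,\ \theta_i^0\in I\}.
\]
Our only assumption is that the initial pile is isotropic with normal fluctuations. Precisely, there is a length $\xi\ge\ell$, independent of $N$, such that
\begin{equation}
\label{eq:H}
\big\langle (f(Q,I)-w)^2\big\rangle\le w\,\xi^2/t^2\qquad\text{for all } t\ge\xi .
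\end{equation}
This is the usual scaling for short-range correlations. It holds with $\xi=O(\ell)$, for instance, for grains with independent uniform angles on a square lattice of spacing about $2\ell$.

The letters $c$ and $C$ denote positive numerical constants that may change from line to line. They do not depend on $N$, $\alpha$ or $\xi$.

\section{Motion characteristics}

Consider any later pile $(z_i,\theta_i)$. Its mean displacement and mean rotation are
\begin{equation}
R_N=\frac1N\sum_i|z_i-z_i^0|,\qquad
\Theta_N=\frac1N\sum_i|\theta_i-\theta_i^0| ,
\end{equation}
where angles are compared modulo $\pi$. Let $\ell\mu_t$ and $\mu_r$ be the same quantities for a single tap. These are the mobilities of Ref.~\cite{lv}, taken in reduced coordinates. By the triangle inequality,
\begin{equation}
\label{eq:cumul}
R_N\le\ell\sum_{\rm taps}\mu_t,\qquad \Theta_N\le\sum_{\rm taps}\mu_r .
\end{equation}

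We allow every rule, random or not, that turns the initial pile into another pile. Let $\rho_*(R,\Theta)$ be the supremum of $\liminf\langle\rho\rangle$ over the rules with $\limsup\langle R_N\rangle\le R$ and $\limsup\langle\Theta_N\rangle\le\Theta$, as $N\to\infty$. No tapping protocol can exceed $\rho_*$, whatever the friction or the tap intensity.

\section{Compaction curves}

Define the rotation deficit $\delta=\max(0,1-\Theta/\Theta_c)$. Our main result is the following.

\begin{theorem}
\label{thm}
Assume Eq.~(\ref{eq:H}).

(a) For all $R,\Theta\ge0$,
\begin{equation}
\label{eq:lower}
1-\rho_*\ge c\,\frac{d}{R+\xi}\,\delta^2 .
\end{equation}

(b) For each $\Theta_1>0$ there is a constant $C_1$, depending only on $\Theta_1$, such that for $\Theta\ge\Theta_1$ and $R\ge C_1\xi$,
\begin{equation}
\label{eq:upper}
1-\rho_*\le C_1\Big[\frac dR\,\delta^2+e^{-R/C_1\xi}\Big].
\end{equation}

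(c) For all $\Theta\ge0$ and $R\ge C\xi^3/d^2$,
\begin{equation}
1-\rho_*\le C\ell/R .
\end{equation}
\end{theorem}

Use (b) for $\Theta\ge\Theta_c/2$ and (c) otherwise. For every $\Theta<\Theta_c$ and all large $R$, we obtain
\begin{equation}
\label{eq:law}
1-\rho_*\asymp\frac dR\Big(1-\frac{\Theta}{\Theta_c}\Big)^2 ,
\end{equation}
with constants that depend only on $\alpha$. For $\Theta\ge\Theta_1$ they can be taken to depend only on $\Theta_1$. The threshold $\pi/8$, the exponent $-1$ of $R$ and the exponent $2$ of $\delta$ are therefore exact.

Part (a) can be read as a lower bound on the rotation:
\begin{equation}
\label{eq:rot}
\Theta\ge\frac\pi8-C\sqrt{(1-\rho)(R+\xi)/d}\,.
\end{equation}
Once the void fraction falls well below $d/(R+\xi)$, the grains must have turned by nearly $22.5^\circ$ on average.

Suppose now that the mean mobilities never exceed given values $\mu_t$ and $\mu_r$. Two characteristic tap numbers appear,
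\[
\tau_t=\frac{\xi}{\ell\mu_t},\qquad \tau_r=\frac{\pi}{8\mu_r}.
\]
By Eqs.~(\ref{eq:cumul}) and (\ref{eq:lower}), every compaction curve of a large pile satisfies
\begin{equation}
\label{eq:curve}
1-\rho(n)\ge c\,\frac d\xi\,\frac{(1-n/\tau_r)^2}{1+n/\tau_t}\qquad(n<\tau_r).
\end{equation}

When $\tau_r\gg\tau_t$, the optimal curve $\rho_*(n\ell\mu_t,n\mu_r)$ has two distinct stages. After an initial transient, its void fraction decays as $1/n$ at a pace set by the translations, and the available rotations change it only by a constant factor. Near $n=\tau_r$ it drops, following Eq.~(\ref{eq:curve}) until the exponential term of Eq.~(\ref{eq:upper}) takes over. Beyond $\tau_r$ it is at most $Ce^{-n/C\tau_t}$.

Since $R\le n\ell\mu_t$, Eq.~(\ref{eq:rot}) also shows that an exponential or stretched exponential approach to $\rho=1$ requires a total rotation of at least $\pi/8$.

\section{Grain organization}

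In this section we show that any change of orientation between grains costs void area. The statements hold for every pile.

\begin{lemma}
\label{lem:local}
Let grains $i$ and $j$ contain points $\mathbf r$ and $\mathbf r'$ with $|\mathbf r-\mathbf r'|\le d$. Then the void area of the vessel within distance $2.21d$ of $\mathbf r$ is at least $d^2\|\theta_i-\theta_j\|/76$.
\end{lemma}

\begin{proof}
We may assume $i\ne j$. Grain $i$ contains a disk of diameter $d$ whose center is within $d/\sqrt2$ of $\mathbf r$. Choose such a disk in grain $j$ for $\mathbf r'$ as well, and call the line through the two centers the axis. Let $U$ be the rectangle spanned by the two diameters perpendicular to the axis. It has width $d$ and length at most $(1+\sqrt2)d$. It lies in the vessel and within $2.21d$ of $\mathbf r$.

Each grain contains a quarter disk of radius $d/2$ at each of its corners, and all these quarter disks are disjoint. The points within $d/2$ of $U$ cover an area below $6.62d^2$, while a quarter disk has area $\pi d^2/16$. Hence $U$ contains at most $33$ corners. The parallels to the axis through these corners cut $U$ into at most $34$ open strips.

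Take one strip, of width $w$. It contains no corner, and its two ends lie inside grains $i$ and $j$. Every grain edge that meets the strip therefore crosses it from side to side. Thus all parallels to the axis in the strip meet the same sequence of grains from $i$ to $j$, through the same edges.

Let two consecutive grains, of orientations $\theta$ and $\theta'$, face each other through edges that make angles $a$ and $b$ with the axis. The gap between them is a nonnegative affine function of the transverse coordinate. Its slope has absolute value
\[
|\cot a-\cot b|\ge|\sin(a-b)|\ge0.9\,\|\theta-\theta'\| .
\]
The gap thus has area at least $0.45\,w^2\|\theta-\theta'\|$. By the triangle inequality, the void area in the strip is at least $0.45\,w^2\|\theta_i-\theta_j\|$. The widths add up to $d$, so $\sum w^2\ge d^2/34$, and the claim follows.
\end{proof}

Define the orientation field by $\vartheta=\theta_i$ on grain $i$ and $\vartheta=0$ in the voids. Let $V=(1-\rho)|\Omega|$ be the total void area.

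\begin{proposition}
\label{prop:corr}
For every vector $\mathbf a$,
\begin{equation}
\label{eq:corr}
\int\|\vartheta(\mathbf r+\mathbf a)-\vartheta(\mathbf r)\|\,d^2r\le1200\,V\,\lceil|\mathbf a|/d\rceil ,
\end{equation}
where the integral is over the points with $\mathbf r,\mathbf r+\mathbf a\in\Omega$.
\end{proposition}

\begin{proof}
Let $|\mathbf a|\le d$. The points for which $\mathbf r$ or $\mathbf r+\mathbf a$ lies in a void contribute at most $2V\pi/4$. By Lemma~\ref{lem:local} and Fubini's theorem, the other points contribute at most $76\pi(2.21)^2V<1170V$. A longer vector is cut into $\lceil|\mathbf a|/d\rceil$ equal steps. The intermediate points stay in $\Omega$ by convexity, and the triangle inequality applies.
\end{proof}

Dividing Eq.~(\ref{eq:corr}) by $|\Omega|$, we see that the mean misorientation stays small up to distances of order $d/(1-\rho)$. Ordered domains must therefore grow at least this large as the pile densifies. The order that is forced is fourfold, since parallel and perpendicular grains count as equivalent. Order of this type is indeed seen in vibrated rods and in simulations of hard rectangles \cite{narayan,donev}.

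\section{Grain mobilities}

A large ordered domain can form in two ways: the grains turn, or grains of the right orientation are brought from elsewhere. We now make this alternative quantitative.

Cut $\Lambda$ into squares $Q$ of side $s$, and define the initial disorder at scale $s$ by
\begin{equation}
D(s)=\frac1N\sum_Q\ \min_\varphi\sum_{i:\,z_i^0\in Q}\|\theta_i^0-\varphi\| .
\end{equation}

\begin{proposition}
\label{prop:main}
Let $s\ge2\ell$ divide $L$. For any initial pile and any later pile of packing fraction $\rho$,
\begin{equation}
\label{eq:three}
D(s)\le\Theta_N+\frac{\pi R_N}{2s}+C(1-\rho)\frac sd .
\end{equation}
\end{proposition}

\begin{proof}
Since $D\le\pi/4$, we may assume $\rho\ge1/2$. Call a grain slow if $|z_i-z_i^0|\le s/2$. The other grains form a fraction at most $2R_N/s$.

Let $\Omega_Q$ be the part of the later vessel whose reduced coordinates lie in the square of side $3s$ concentric with $Q$. Its area is at least $s^2/\rho$, and it entirely contains each slow grain that started in $Q$. By averaging over $\mathbf r'\in\Omega_Q$, there is an angle $\varphi_Q$ such that
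\[
\int_{\Omega_Q}\!\|\vartheta-\varphi_Q\|\le\frac{\rho}{s^2}\int_{\Omega_Q}\!\int_{\Omega_Q}\!\|\vartheta(\mathbf r)-\vartheta(\mathbf r')\| .
\]

Sum this over $Q$. Each pair $(\mathbf r,\mathbf r')$ occurs at most nine times. The difference $\mathbf r'-\mathbf r$ lies in a rectangle of area $36s^2/\rho$ and has length at most $7s$. By Proposition~\ref{prop:corr}, the sum is at most $CVs/d$. Since $V\le2(1-\rho)N\ell d$, we get
\[
\frac1N\sum_Q\ \sum_{\text{slow }i:\,z_i^0\in Q}\|\theta_i-\varphi_Q\|\le C(1-\rho)\frac sd .
\]

Now take $\varphi=\varphi_Q$ in $D(s)$. For a slow grain, $\|\theta_i^0-\varphi_Q\|\le|\theta_i^0-\theta_i|+\|\theta_i-\varphi_Q\|$. Every other grain contributes at most $\pi/4$. This gives Eq.~(\ref{eq:three}).
\end{proof}

The three terms of Eq.~(\ref{eq:three}) are the disorder removed by rotations, the disorder removed by translations, and the disorder that the voids can accommodate.

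\begin{proof}[Proof of Theorem~\ref{thm}(a)]
Let $s\ge2\xi$. For a square $Q$, set $F(\omega)=f(Q,[0,\omega))-\omega/\pi$. With $g(\theta)=\|\theta-\varphi\|$, an integration by parts gives
\begin{equation}
\label{eq:parts}
\frac{\ell d}{s^2}\sum_{z_i^0\in Q}g(\theta_i^0)-\frac\pi8=g(\pi)F(\pi)-\int_0^\pi g'F\,d\omega .
\end{equation}
For every $\varphi$, the right-hand side is bounded in absolute value by $\frac\pi4|F(\pi)|+\int_0^\pi|F|$. By Eq.~(\ref{eq:H}), this bound has mean at most $5\pi\xi/4s$. Hence $\langle D(s)\rangle\ge\pi/8-4\xi/s$.

Assume $\delta>0$. Average Eq.~(\ref{eq:three}) and let $N\to\infty$, with $s$ a divisor of $L$ that tends to $64(R+\xi)/\pi\delta$. We obtain
\[
\frac{\pi\delta}{8}\le\frac{4(R+\xi)}{s}+C(1-\rho_*)\frac sd .
\]
The first term on the right equals $\pi\delta/16$, and Eq.~(\ref{eq:lower}) follows.
\end{proof}

\section{Optimal piles}

It remains to attain the bound. We prepare non-overlapping slots in the final vessel and assign the grains to them.

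Each grain is regarded as a mass $\ell d$ that may be split among several slots, and each slot receives at most $\ell d$. By the Birkhoff--von Neumann theorem, a doubly stochastic matrix is an average of permutation matrices. After adding dummy grains, a split assignment is thus an average of true assignments, which use only the same grain--slot pairs. Drawing one of them at random gives a true pile with the same mean displacement and rotation.

\subsection{Smoothing the initial pile}

Divide the orientations into $m$ classes $I_k=[(k-1)\pi/m,k\pi/m)$.

\begin{lemma}
\label{lem:smooth}
Let $0<\eta\le1/2$. The mass can be moved within $\Lambda$ so that each class has density at most $(1+\eta)/m$ everywhere. The mean displacement is at most $C\xi\sqrt m\,\ln(2/\eta)+o(1)$, and only a mean fraction $o(1)$ of the mass changes class.
\end{lemma}

\begin{proof}
Put $\lambda=\xi\sqrt m$, and give each class the capacity $(1+\eta)/m$ per unit area. Consider the dyadic squares of side $t=L2^{-j}$, starting from the side in $[\lambda,2\lambda)$ and doubling up to $L$. At each step and in each square, place as much as possible of the unplaced mass of each class into its free capacity.

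After the step at side $t$, the unplaced mass of class $k$ in $Q$ is $t^2(X-\eta/m)_+$, where $X=f(Q,I_k)-1/m$. We use $(X-a)_+\le\min(|X|,X^2/4a)$ and Eq.~(\ref{eq:H}), and sum over the classes. The mean unplaced fraction is then at most
\[
u(t)=\min\big(\lambda/t,\ \lambda^2/4\eta t^2\big).
\]

The mass placed at the next step moves at most $2\sqrt2\,t$. The mean displacement is therefore at most $2\sqrt2\,[\lambda+\sum_t t\,u(t)]$. Each of the $O(\ln(2/\eta))$ terms with $t\le\lambda/\eta$ is at most $\lambda$. The other terms form a geometric series with sum $O(\lambda)$.

The final remainder has mean fraction $O(L^{-2})$. We put it into the free capacity of any class, at a cost $o(1)$.
\end{proof}

The mass that changes class contributes $o(1)$ to the mean rotation. We ignore it below.

\subsection{Bands: proof of Theorem~\ref{thm}(b)}

Most grains will turn to the nearer of the horizontal and vertical directions, which costs $\Theta_c$ on average. A fraction of order $\delta$ is instead sorted into tilted bands. These grains can afford to travel a distance of order $R/\delta$, so the bands have a void fraction of order $\delta d/R$. This is the origin of the factor $\delta^2$.

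\emph{Parameters.} Let $\beta=\min(\Theta_1/\Theta_c,1/2)$, so that $\delta\le1-\beta$. In this subsection, constants may depend on $\beta$. Fix a multiple $m$ of $4$ with $m\ge16/\beta$.

Apply Lemma~\ref{lem:smooth} with $\eta=e^{-R/C_2\xi}$. We choose $C_2$, and later $C_1$, so large that its cost is at most $R/2$. Put
\[
\delta'=\max(\delta,6\eta/\beta),\qquad p=\delta'/(1-\beta).
\]
For large $C_1$ we have $p\le1$.

Cut $\Lambda$ into horizontal periods of height $P$. At the bottom of each period, mark a strip of height $s=pP$. We choose $P$ dividing $L$ with $s\to R/C_3p$, where $C_3$ is fixed below. For large $C_1$ we have $s\ge4m\ell/\beta$.

Let $\psi_k$ be the endpoint of $I_k$ with the smaller value of $\|\cdot\|$. The function $\|\cdot\|$ is affine on $I_k$, with slope $\pm1$. Therefore
\begin{align}
|\theta-\psi_k|&=\|\theta\|-\|\psi_k\|\quad(\theta\in I_k),\label{eq:save}\\
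\frac1m\sum_k\|\psi_k\|&=\Theta_c\Big(1-\frac4m\Big).\label{eq:mean}
\end{align}
Four classes have $\|\psi_k\|=0$, two horizontal and two vertical.

\emph{Bands.} Join $q$ grains end to end into a bar of orientation $\psi_k$, and repeat this bar with horizontal spacing $d/|\sin\psi_k|$. The bars do not overlap. They form a horizontal band whose solid area per unit width is $b_k=q\ell|\sin\psi_k|$. The band fits in a thickness $b_k+d$, whatever the value of $\alpha$.

For bookkeeping, give each class the nominal density $(1+2\eta)/m$. In each period, we build one band for each of the $m-4$ classes with $\|\psi_k\|>0$. We take the largest $q$ with $b_k\le(1+2\eta)s/m$. This band receives the class-$k$ mass from the slab of height $mb_k/(1+2\eta)$ at the bottom of the strip. The height of the slab lies between $s-m\ell$ and $s$.

\emph{Rows.} The remaining mass is of two kinds, according to whether its class is nearer to the horizontal or to the vertical. It goes to rows of horizontal grains, of thickness $d$, or to rows of vertical grains, of thickness $\ell$. These rows have no voids except at the side walls.

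We cut each kind by horizontal lines into consecutive portions whose nominal mass per unit width is $d$ or $\ell$, respectively. The last portion may be incomplete. Each portion goes to one row. Each kind includes two classes that have no band, so every portion has height at most $m\ell/2$.

Within a band or a row, the width $L$ is divided into equal intervals, one for each bar or grain, taken in order. The side walls remove only a fraction $o(1)$ of the slots. The true density is at most $(1+\eta)/m$, which is below the nominal one. Hence no slot is overfilled for large $L$.

\emph{Packing fraction.} Stack the bands and rows in the order of the reduced heights at which their slabs or portions begin. The total thickness of those that begin below $y$ is
\begin{equation}
\label{eq:stack}
\Big[1+2\eta+\frac{(m-4)d}{P}\Big]y+O(\ell)
\end{equation}
if $y$ is outside the strips or $y=L$. Indeed, every slab that begins below such a $y$ also ends below it, and at most two portions straddle it. For $y$ in a strip, the same formula holds with error $O(s)$. Taking $y=L$ gives
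\[
1-\rho\le2\eta+\frac{mp\,d}{s}+o(1)\le C\Big(\eta+\frac dR\,\delta^2\Big)+o(1).
\]

\emph{Displacement.} By Eq.~(\ref{eq:stack}), a row whose portion begins at a height $y$ outside the strips ends up at reduced height $y+O(\ell)$. Its mass thus moves by $O(\ell)$. The rest of the mass is a fraction $O(p)$ of the total and moves by $O(s)$. The mean displacement after smoothing is $O(\ell+ps)$. This is at most $R/2$ when $C_3$, and then $C_1$, are large.

\emph{Rotation.} A grain sent to a row turns by $\|\theta_i^0\|$. The mean of this quantity tends to $\Theta_c$, by Eq.~(\ref{eq:parts}) with $Q=\Lambda$. By Eq.~(\ref{eq:save}), a grain sent to a band saves $\|\psi_k\|\le\pi/4$.

The smoothed mass falls short of the density $(1+\eta)/m$ by a total amount $\eta L^2$. With Eq.~(\ref{eq:mean}), the mean saving is therefore at least
\begin{align*}
\frac{s-m\ell}{P}\,\Theta_c\Big(1-\frac4m\Big)-\eta
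&\ge p\,\Theta_c(1-\beta/2)-\eta\\
&\ge\delta'\Theta_c(1+\beta/2)-\eta\\
&\ge\delta'\Theta_c .
\end{align*}
Hence $\limsup\langle\Theta_N\rangle\le\Theta_c(1-\delta')\le\Theta$. This proves (b).\qed

\subsection{Fans: proof of Theorem~\ref{thm}(c)}

Without rotations, all orientations must be accommodated. We use curved equidistant layers, as in a smectic liquid crystal.

\emph{Rays.} Let $W$ be a length with $W/\ell$ larger than a suitable constant. Put $\kappa=\pi/W$ and $h=W/16$. Let $\varphi(x)$ vanish outside $[0,W]$. On $[0,W]$, let it run with slope $\pm\kappa$ from $0$ to $\pi/4$, then to $-\pi/4$, and back to $0$.

Through each point $(x,0)$ draw the line of direction $\mathbf e=(\sin\varphi,\cos\varphi)$, which we call a ray. At height $y$ its abscissa is $X=x+y\tan\varphi(x)$. For $|y|\le h$ we have $|\partial_xX-1|\le2\kappa h<1/2$. The rays thus cover this strip without crossing, and the field $\mathbf e$ is Lipschitz with constant $3\kappa$.

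Call $[0,W]\times[-h/2,h/2]$ the core. Within it, the area between the rays at $x$ and $x+dx$ is exactly $h\,dx$. So the direction $\mathbf e$ is uniformly distributed over the angles within $\pi/4$ of the vertical.

\emph{Cells.} At the point $(x,0)+\sigma\mathbf e$, set $u=\sigma+\int_0^x\sin\varphi$. Differentiating with respect to $\sigma$ and $x$ shows that $\nabla u=\mathbf e$. The level lines of $u$ are therefore equidistant curves, normal to the rays, with curvature at most $3\kappa$.

Let $\ell'=\ell(1+C_4\kappa\ell)$ and $d'=d(1+C_4\kappa\ell)$. Cut the strip along level lines into layers of thickness $\ell'$. Cut each layer along rays into cells of arc length $d'$ on its middle curve. Each cell has area $\ell'd'$. We keep the cells that meet the core; they lie within $2\ell$ of it.

A grain placed at the center $\mathbf r_0$ of a cell, with its axis within an angle $4\kappa d$ of $\mathbf e(\mathbf r_0)$, stays in that cell. Indeed, its points are $\mathbf r_0+\sigma\mathbf e(\mathbf r_0)+\sigma'\mathbf e^\perp(\mathbf r_0)$ with
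\[
|\sigma|\le\frac\ell2(1+4\kappa\ell),\qquad|\sigma'|\le\frac d2(1+4\kappa\ell).
\]
The step $\sigma$ changes $u$ by $\sigma$ and stays on the same ray. The step $\sigma'$ changes $u$ by at most $3\kappa\sigma'^2$. It also moves the point where the ray meets the middle curve, by an arc length at most $|\sigma'|(1+O(\kappa\ell))$. The claim follows for a large enough numerical constant $C_4$.

Take $m=\lceil W/d\rceil$ classes, each of width at most $\kappa d$. Within a cell, $\mathbf e$ differs from $\mathbf e(\mathbf r_0)$ by at most $3\kappa d'/2\le3\kappa d$. Therefore a grain of class $k$ fits, \emph{without rotation}, in any cell that contains a point where the ray direction is in $I_k$.

\emph{Blocks.} Sixteen cores with their margins fit in a square of side $W+64\ell$. Two such squares, together with two copies turned by $\pi/2$, form a block of side $B=2W+128\ell$. The cores of a block have total area $4W^2$, and on them the ray direction is uniform over all orientations.

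Tile the final vessel with blocks. This requires only changes of $W$ and $\rho$ that vanish as $N\to\infty$. Apply Lemma~\ref{lem:smooth} with $\eta=\ell/W$. Each block receives the smoothed mass lying in its reduced image, whose area is $\rho B^2$. We spread the mass of class $k$ uniformly over the core points with direction in $I_k$, which have area $4W^2/m$. A cell then receives at most
\[
(1+\eta)\,\rho\,\frac{B^2}{4W^2}\,\ell'd' .
\]
This is at most $\ell d$ for $\rho=1-C\ell/W$.

The mean displacement is at most
\[
CW+C\xi\sqrt{W/d}\,\ln(2W/\ell).
\]
Since $\ln(2W/\ell)\le C(W/d)^{1/6}$, this is at most $CW$ when $W\ge\xi^3/d^2$. Choosing $W=R/C$ proves (c).\qed

\section{Conclusion}

In summary, we have determined up to constant factors the densest pile of rectangles that is compatible with given amounts of translation and rotation. At the mesoscopic scale, a small void fraction forces large orientational domains. At the microscopic scale, these domains must be paid for either by sorting the grains or by turning them. At the macroscopic scale, this gives the law (\ref{eq:law}) and a change of regime at a mean rotation of exactly $\pi/8$. The need for rotations in the late stage of compaction, which Ref.~\cite{lv} inferred from one experimental system, thus follows from the geometry of the grains for every aspect ratio and every driving.

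The result has three limitations. First, the lower bound applies to any real protocol, but the upper bounds construct final piles. They do not show that a particular way of tapping finds these piles, and we do not derive the fitted Avrami exponents of Ref.~\cite{lv}. Second, our constants are far from optimal. Equation~(\ref{eq:law}) is a scaling law, and it does not numerically restrict the value $\rho=0.877$ measured there. Third, for pure translations the two bounds differ by a factor of order $\alpha$, so the dependence on the aspect ratio remains open in that case.

\end{document}
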